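\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Char}{\mathrm{char}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{df}[theo]{Definition}
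\numberwithin{equation}{section}

\title{ELLIPTIC UNITS AND IDEAL CLASS GROUPS:\\ DESCENT MODULO A FIXED LAYER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\fp$ be a split prime of an imaginary quadratic field $k$, lying above $p$, and let $K_\infty$ be an abelian extension of $k$, finite over the $\Z_p$-extension unramified away from $\fp$.
Vigui\'e proved that along $K_\infty$, the $p$-class groups and the units modulo elliptic units have the same Iwasawa invariants.
Together with an earlier divisibility, this gave the main conjecture up to a constant for $p\in\{2,3\}$.
We give a short proof, based on the fact that global units satisfy exact descent modulo the units of one fixed layer.
It needs neither $p$-adic $L$-functions, nor the structure of semi-local units, nor an index formula for the group of elliptic units.
\end{abstract}

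\section{Introduction.}

Fix a prime $p$ and an imaginary quadratic field $k\subset\CC$ such that $p\cO_k=\fp\bar\fp$ with $\fp\neq\bar\fp$.
Exactly one $\Z_p$-extension $k_\infty$ of $k$ is unramified away from $\fp$.
We consider an abelian extension $K_\infty\subset\CC$ of $k$, containing $k_\infty$ and of finite degree $d$ over it.
Write $G_\infty:=\Gal(K_\infty/k)=G\times\Gamma$, with $G=\Gal(K_\infty/k_\infty)$ and $\Gamma\simeq\Z_p$.
The fixed field of $\Gamma_n:=\Gamma^{p^n}$ is denoted by $K_n$, its Galois group over $k$ by $G_n$, and its class number by $h_n$.

Let $A_n$ be the $p$-class group of $K_n$, and $C_n$ its group of elliptic units (Definition \ref{defC}).
Put $\cE_n:=\Z_p\otimes\cO_{K_n}^\times$ and $\cC_n:=\Z_p\otimes C_n$.
The norm-coherent sequences in these groups form modules $A_\infty$, $\cE_\infty$ and $\cC_\infty$ over the rings
\[\Lambda:=\Z_p[[G_\infty]]\quad\text{and}\quad\Lambda':=\Z_p[[\Gamma]]=\Z_p[[T]],\]
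where $1+T$ is a topological generator of $\Gamma$.
A finitely generated torsion $\Lambda'$-module $M$ has two Iwasawa invariants, both additive in exact sequences: $\lambda(M)=\dim_{\Q_p}M[1/p]$, and the exponent $\mu(M)$ of $p$ in its characteristic ideal.

For a character $\chi:G\to\CC_p^\times$, let $\Z_p(\chi)$ be the ring generated over $\Z_p$ by its values, and let $\fu_\chi$ be a uniformizer of this ring.
The $\chi$-quotient of a $\Lambda$-module $M$ is $M_\chi:=\Z_p(\chi)\otimes_{\Z_p[G]}M$.
We write $\Char_\chi$ for characteristic ideals over $\Z_p(\chi)[[T]]$.

The one-variable main conjecture compares $A_{\infty,\chi}$ with $(\cE_\infty/\cC_\infty)_\chi$.
Under various restrictions on $p$ and $K_\infty$, it was proved with Euler systems by Rubin \cite{rubin} and by Bley \cite{bley}.
Vigui\'e treated every $p\geq5$ in \cite{V2}.
For $p\in\{2,3\}$ and every $\chi$, he showed in \cite[Theorem 1.1 (ii)]{V2} that
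\begin{equation}\label{div}
\Char_\chi(A_{\infty,\chi})\quad\text{divides}\quad\fu_\chi^{m_\chi}\,\Char_\chi(\cE_\infty/\cC_\infty)_\chi\quad\text{for some }m_\chi\in\N.
\end{equation}
Our purpose is to give a simpler proof of the main theorem of his sequel \cite{V1}, which turns this divisibility into an equality.

\begin{theo}[Vigui\'e]\label{main}
Suppose that $p\in\{2,3\}$.
For every character $\chi:G\to\CC_p^\times$, one can find $a_\chi,b_\chi\in\N$ with
\[\fu_\chi^{a_\chi}\,\Char_\chi(A_{\infty,\chi})=\fu_\chi^{b_\chi}\,\Char_\chi(\cE_\infty/\cC_\infty)_\chi.\]
\end{theo}

As in \cite{V1}, we take (\ref{div}) as the starting point.
It says that the distinguished polynomial of $A_{\infty,\chi}$ divides that of $(\cE_\infty/\cC_\infty)_\chi$.
Now the distinguished polynomial of $M_\chi$ has degree equal to the dimension of the $\chi$-eigenspace of $\CC_p\otimes_{\Z_p}M$, and these dimensions add up to $\lambda(M)$.
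So if $\lambda(A_\infty)=\lambda(\cE_\infty/\cC_\infty)$, the two polynomials agree for every $\chi$, which is Theorem \ref{main}.
It therefore suffices to prove that
\begin{equation}\label{inv}
\lambda(\cE_\infty/\cC_\infty)=\lambda(A_\infty)\quad\text{and}\quad\mu(\cE_\infty/\cC_\infty)=\mu(A_\infty).
\end{equation}
We do this for every $p$, without using (\ref{div}), in Theorem \ref{invariants}.

Two routes to such equalities have been used.
One computes invariants by means of $p$-adic $L$-functions; see de Shalit \cite[III.2]{deshalit}, and M\"uller \cite{muller}, who removes the constants when $p=2$.
The other is due to Belliard \cite{bel09} for circular units, and is the one taken in \cite{V1}.
It bounds the kernel and the cokernel of $(\cE_\infty/\cC_\infty)_{\Gamma_n}\to\cE_n/\cC_n$.
In \cite{V1} this requires the Leopoldt conjecture for $K_n$, the structure of semi-local units, a theorem of Greenberg on finite submodules, and the finiteness theorem of \cite{V3}, which itself rests on $p$-adic $L$-functions.
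One then concludes with Oukhaba's index formula \cite{oukhaba}.

Our proof of (\ref{inv}) uses none of these results.
The obstructions to descent come from a fixed layer $K_m$, and discarding this layer does not affect growth in $n$.
Modulo the units of $K_m$, descent becomes an isomorphism, by a dimension count over $\F_p$ (Proposition \ref{descent}).
The analytic class number formula then gives the invariants of the units modulo a \emph{single} elliptic unit $\eta$.
It remains to compare $\Lambda\eta$ with $\cC_\infty$, which is a short computation with Euler factors.

Several ingredients have a history.
Division by the polynomials $\nu_n$ below, and the study of units through a Pontryagin dual, go back to Iwasawa \cite{iwasawa}.
Freeness of projective limits of units or $p$-units is known from Kuz'min \cite{kuzmin}, Greither \cite{greither} and Belliard \cite{bel02}.
The separation of universal norms from units of bounded level in Lemma \ref{gen} also occurs in \cite{bel09} and \cite{V1}.
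The elements $\theta_{\fg,\fa}$ are modelled on Sinnott's \cite{sinnott}, and the index computation for one unit is in the spirit of Ramachandra \cite{rama}.

Throughout, $m$ is an integer such that $\Gamma_m$ lies in the inertia group of $\fp$, which is open in $G_\infty$.
It will be taken large enough for Lemma \ref{dets} and Proposition \ref{descent}.
We let $v$ be the valuation with $v(p)=1$, and we set
\[\omega_n:=(1+T)^{p^n}-1,\qquad\nu_n:=\omega_n/\omega_m\quad(n\geq m).\]
We shall use two standard growth formulas \cite[\S13.3]{wash}.
First, $A_\infty$ is finitely generated and torsion over $\Lambda'$, and
\begin{equation}\label{growA}
v(h_n)=\mu(A_\infty)p^n+\lambda(A_\infty)n+O(1).
\end{equation}
Second, if $M$ is a finitely generated $\Lambda'$-module with $M/\nu_nM$ finite for all $n\geq m$, then $M$ is torsion and
\begin{equation}\label{growM}
v\big(\#(M/\nu_nM)\big)=\mu(M)p^n+\lambda(M)n+O(1).
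\end{equation}

\section{Global units and elliptic units.}

We write $k(\fm)$ for the ray class field of $k$ modulo $\fm$.
For a prime $\fq\neq\fp$ of $k$, the inertia group $I_\fq\subseteq G_\infty$ is contained in $G$.
Let $e_\fq\in\Q[G]$ be the average of its elements, and choose a Frobenius element $\sigma_\fq\in G_\infty$.
We define $\sigma_\fa$ by multiplicativity for $\fa$ prime to $\fp$.
Each $\sigma_\fq$ has infinite order.
Indeed $k(\fp^\infty)/k_\infty$ is finite, and a generator of a principal power $\fq^j\neq(1)$ has infinite order in $\Gal(k(\fp^\infty)/k(1))\simeq\Z_p^\times/\cO_k^\times$.

The group $W$ of roots of unity of $K_\infty$ is finite.
For if it has an element of prime power order $l^j$, we may choose $\fq\neq\fp$ above $l$, and then $\varphi(l^j)\leq2\,\#I_\fq\leq2d$.
We set, in additive notation,
\[E:=\cO_{K_\infty}^\times/W,\qquad E_n:=E^{\Gamma_n},\qquad\hE_n:=\Z_p\otimes E_n,\qquad\hE_\infty:=\varprojlim\hE_n,\]
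the limit being taken for the norms.
The groups $E$ and $E/E_n$ are torsion-free.
The map $\cO_{K_n}^\times\to E_n$ has kernel $W_n:=W\cap K_n$.
Its cokernel embeds in $H^1(\Gamma_n,W)$, so it has order $c_n\leq\#W$.
As $\varprojlim(\Z_p\otimes W_n)=0$, we may regard $\cE_\infty$ as a submodule of finite index of $\hE_\infty$.

Let $\varepsilon$ denote the augmentation map of any group ring, and put
\[\ell_n:K_n^\times\to\R[G_n],\qquad x\mapsto\sum_{\sigma\in G_n}\log|\sigma x|^2\,\sigma^{-1}.\]
By Dirichlet's theorem, $\ell_n$ induces a $G_n$-isomorphism from $E_n\subset\Q\otimes\cO_{K_n}^\times$ onto a lattice in the hyperplane $\varepsilon=0$.
In particular $E_n$ is free of rank $dp^n-1$.

\medskip

Let $\fm$ be a nonzero proper ideal of $\cO_k$, and let $\fa$ be an integral ideal prime to $6\fm$.
We abbreviate Robert's number $\psi(1;\fm,\fa^{-1}\fm)\in k(\fm)^\times$ to $\psi(\fm,\fa)$ (see \cite{rob90}).
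Let $w_k:=\#\cO_k^\times$, and let $w_\fm$ count the units of $k$ congruent to $1$ modulo $\fm$; thus $w_\fm=1$ if $\fp^2\mid\fm$.
We need three classical properties (see \cite[Corollaire 1.3]{rob89} and \cite[II.2 and II.5.1]{deshalit}).
\begin{itemize}
\item[(a)] The number $\psi(\fm,\fa)$ is a unit unless $\fm$ is a power of a prime $\fq$.
In that case it generates $\mathfrak{Q}^{w_\fm(N\fa-1)/w_k}$, where $\mathfrak{Q}$ is the product of the primes of $k(\fm)$ above $\fq$.
\item[(b)] If $\fp\mid\fm$, then $N_{k(\fm\fp)/k(\fm)}\big(\psi(\fm\fp,\fa)\big)^{w_\fm}=\psi(\fm,\fa)$.
\item[(c)] (Kronecker's limit formula.) If $w_\fm=1$, then every complex character $\xi$ of $\Gal(k(\fm)/k)$ satisfies
\[\sum_\sigma\bar\xi(\sigma)\log|\sigma\psi(\fm,\fa)|^2=-\big(N\fa-\xi(\fa)\big)L'_\fm(0,\bar\xi),\]
where $L_\fm$ is the Hecke $L$-function without the Euler factors at the primes dividing $\fm$.
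\end{itemize}

\begin{df}[as in \cite{V1}]\label{defC}
Let $\Psi_n(\fm)$ be the $\Z[G_n]$-module generated by the $w_\fm$-th roots in $K_n$ of the numbers $N_{k(\fm)/k(\fm)\cap K_n}\psi(\fm,\fa)$, for varying $\fa$.
Then $C_n$ is the group generated by $W_n$ and all the $\Psi_n(\fm)\cap\cO_{K_n}^\times$.
\end{df}

Let $\fg$ be an integral ideal prime to $\fp$, possibly $(1)$, and let $\fa$ be prime to $6\fg\fp$.
Let $H_\fg\subseteq G$ be the subgroup fixing $K_\infty\cap k(\fg\fp^\infty)$, and let $N_\fg\in\Z[G]$ be the sum of its elements.
Note that $I_\fq\subseteq H_\fg$ whenever $\fq\nmid\fg\fp$.
For large $t$ we have $K_n\cap k(\fg\fp^t)=K_n^{H_\fg}$, and we define
\begin{align*}
\psi_{\fg,\fa,n}&:=N_{k(\fg\fp^t)/K_n^{H_\fg}}\,\psi(\fg\fp^t,\fa)\ \in K_n^\times,\\
\theta_{\fg,\fa}&:=(N\fa-\sigma_\fa)\,N_\fg\prod_{\fq\mid\fg}(1-\sigma_\fq^{-1}e_\fq)\ \in\Q[G_\infty].
\end{align*}
Here $\Q[G_\infty]$ is the abstract group ring, which maps both to $\R[G_n]$ and to $\Lambda[1/p]$.
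By (b), $\psi_{\fg,\fa,n}$ does not depend on $t$.
These numbers are norm-coherent in $n$, because $\Gal(K_{n+1}/K_n)$ restricts isomorphically to $\Gal(K_{n+1}^{H_\fg}/K_n^{H_\fg})$.

Define $\Theta_n\in\R[G_n]$ by $\xi(\Theta_n)=-L'_\fp(0,\bar\xi)$ for all complex characters $\xi$ of $G_n$.
Then
\begin{equation}\label{log}
\ell_n(\psi_{\fg,\fa,n})=\theta_{\fg,\fa}\Theta_n.
\end{equation}
Indeed, a character which is nontrivial on $H_\fg$ kills both sides.
For the other characters the equality is (c) multiplied by $\#H_\fg$, since $L_\fp(0,\bar\xi)=0$ gives
$L'_{\fg\fp}(0,\bar\xi)=L'_\fp(0,\bar\xi)\prod_{\fq\mid\fg}\xi(1-\sigma_\fq^{-1}e_\fq)$.

Let $S\subset\Q[G_\infty]$ be the $\Z[G_\infty]$-module generated by all the $\theta_{\fg,\fa}$, and put $S_0:=S\cap\ker\varepsilon$.
Let $P_n\subset K_n^\times$ be the $\Z[G_n]$-module generated by all the $\psi_{\fg,\fa,n}$.

\begin{lm}\label{param}
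There is a $\Z[G_\infty]$-linear map $u=(u_n)_n:S_0\to\cC_\infty$ such that $u_n(s)\in E_n$ and $\ell_n(u_n(s))=s\Theta_n$.
Moreover $u_n(S_0)$ is the image of $P_n\cap\cO_{K_n}^\times$ in $E_n$.
\end{lm}

\begin{proof}
Consider finite expressions $s=\sum\alpha_i\theta_{\fg_i,\fa_i}$ and $x_n=\prod\psi_{\fg_i,\fa_i,n}^{\alpha_i}$, with $\alpha_i\in\Z[G_\infty]$.
An index with $\fg_i\neq(1)$ contributes $0$ to $\varepsilon(s)$, and by (a) it contributes an element of $C_n$ to $x_n$.
The product of the remaining factors of $x_n$ lies in $\Psi_n(\fp^t)$ for large $t$.
By (a), it is a unit if and only if $\sum_{\fg_i=(1)}\varepsilon(\alpha_i)(N\fa_i-1)=0$, that is, if and only if $\varepsilon(s)=0$.
So $x_n$ is a unit exactly when $s\in S_0$, and then $x_n\in C_n$.
In this case we put $u(s):=(x_n)_n$.
By (\ref{log}) we have $\ell_n(x_n)=s\Theta_n$.
Since $\ell_n$ is injective on $E_n$, the map $u$ is well defined and linear.
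\end{proof}

\begin{lm}\label{gen}
The closed $\Lambda$-submodule $Z$ of $\hE_\infty$ generated by $u(S_0)$ is $\cC_\infty$.
\end{lm}

\begin{proof}
We have $Z\subseteq\cC_\infty$ because $\cC_\infty$ is compact.
Let $n\geq m$.
If $\fm=\fg\fp^j$ with $j\geq1$, then by (b) the number $N_{k(\fm)/k(\fm)\cap K_n}\psi(\fm,\fa)$ is the $w_\fm$-th power of a norm of $\psi_{\fg,\fa,n}$.
Hence $\Psi_n(\fm)\subseteq W_nP_n$.
Any element of $C_n$ can thus be written $\zeta xx'$, with $\zeta\in W_n$, $x\in P_n$, and $x'$ in the group generated by the $\Psi_n(\fm)$ with $\fp\nmid\fm$.
By (a), $x$ is a unit away from $\fp$ and $x'$ is a unit above $\fp$, so both are units.
A power of $x'$ lies in the inertia field of $\fp$, hence in $K_m$, and so the class of $x'$ lies in $E_m$.
The image of $C_n$ in $E_n$ is therefore contained in $u_n(S_0)+E_m$.

Now let $y=(y_n)_n\in\cC_\infty\subseteq\hE_\infty$, and let $Z_n$ be the image of $Z$ in $\hE_n$.
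For $j\geq n\geq m$ we have shown that $y_j\in Z_j+\hE_m$.
Taking norms gives $y_n\in Z_n+p^{j-n}\hE_m$.
Letting $j$ grow, we get $y_n\in Z_n$ for all $n\geq m$.
As $Z$ is closed, $y\in Z$.
\end{proof}

In \cite{V2}, the elliptic units of $K_n$ are instead the units in the module generated by $W_n$ and all the $N_{k(\fm)/k(\fm)\cap K_n}\psi(\fm,\fa)$.
This group also contains $P_n\cap\cO_{K_n}^\times$, and its elements also have the form $\zeta xx'$.
The same proof shows that its projective limit is $Z$, so (\ref{div}) does apply to our $\cC_\infty$.

\section{Elementary results on Euler factors.}

Choose an ideal $\ff\neq(1)$, prime to $\fp$, with $K_\infty\subseteq k(\ff\fp^\infty)$, and a prime $\fb\nmid6\ff\fp$.
Then $H_\ff$ is trivial.
We set
\[\theta:=\theta_{\ff,\fb}=(N\fb-\sigma_\fb)\prod_{\fq\mid\ff}(1-\sigma_\fq^{-1}e_\fq),\qquad
\delta:=(N\fb-\sigma_\fb)\prod_{\fq\mid\ff}(1-\sigma_\fq^{-1}).\]
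Thus $\theta\in S_0$ and $\delta\in\Z[G_\infty]$.
Let $J$ be the kernel of $\varepsilon:\Lambda[1/p]\to\Q_p$.

\begin{lm}\label{euler}
We have $\delta S\subseteq\Z[G_\infty]\theta$, and the ideal of $\Lambda[1/p]$ generated by $S_0$ is $J$.
\end{lm}

\begin{proof}
If $\fq$ divides exactly one of $\ff$ and $\fg$, then $I_\fq\subseteq H_\fg$, so $N_\fg e_\fq=N_\fg$.
Comparing factors prime by prime, we obtain
\[\delta\,\theta_{\fg,\fa}=(N\fa-\sigma_\fa)\,N_\fg\prod_{\fq\mid\fg}(1-\sigma_\fq^{-1})\cdot\theta,\]
which gives the first assertion.

We have $(\sigma-1)S\subseteq S_0$ for all $\sigma\in G_\infty$, and the elements $\sigma-1$ generate $J$.
For the second assertion it is thus enough to show that $S$ lies in no maximal ideal of $\Lambda[1/p]$.
Such an ideal is the kernel of the map induced by a continuous character $\xi:G_\infty\to\CC_p^\times$.
Let $\fg$ be the prime-to-$\fp$ part of the conductor of $\xi$.
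Then $\xi$ is trivial on $H_\fg$, and $\xi(e_\fq)=0$ for $\fq\mid\fg$, so that
\[\xi(\theta_{\fg,\fa})=\#H_\fg\cdot\big(N\fa-\xi(\sigma_\fa)\big).\]
If this vanished for all $\fa$, then $\xi$ would be the $p$-adic cyclotomic character, by Chebotarev's theorem.
That is impossible, since $W$ is finite.
\end{proof}

For $\alpha\in\Lambda[1/p]$, let $\det\alpha$ be the determinant of multiplication by $\alpha$ on $\Lambda[1/p]$, which is free over the principal ideal domain $\Lambda'[1/p]$.
Let $\pi_n\in\Q$ be the determinant of multiplication by $\theta$ on $\Q[G_n]/\nu_n\Q[G_n]$.

\begin{lm}\label{dets}
The series $\det\theta$ and $\det\delta$ lie in $\Lambda'\setminus p\Lambda'$.
Let $\lambda_\theta$ be the Weierstrass degree of $\det\theta$.
Then $\Lambda[1/p]/\theta\Lambda[1/p]$ has dimension $\lambda_\theta$ over $\Q_p$.
If $p^m>\lambda_\theta$, then $v(\pi_n)=\lambda_\theta(n-m)$ for all $n\geq m$.
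\end{lm}

\begin{proof}
We have $\det\alpha=\prod_\chi\chi(\alpha)$, where the characters $\chi$ of $G$ are extended $\Lambda'$-linearly.
Since $\chi(e_\fq)\in\{0,1\}$ and Frobenius elements have infinite order, both determinants are products of series $a-\zeta(1+T)^c$, with $a\in\Z$, $\zeta$ a root of unity and $0\neq c\in\Z_p$.
Such a series has integral coefficients and a nonconstant reduction.
This proves the first assertion, and the second follows from the theory of elementary divisors.

Finally, $\pi_n=\prod_\zeta(\det\theta)(\zeta-1)$, where $\zeta^{p^n}=1\neq\zeta^{p^m}$.
For these $\zeta$ we have $\lambda_\theta v(\zeta-1)\leq\lambda_\theta p^{-m}<1$.
By Weierstrass preparation, the factor attached to $\zeta$ then has valuation $\lambda_\theta v(\zeta-1)$.
We conclude because $\prod_\zeta(1-\zeta)=p^{n-m}$.
\end{proof}

\section{Descent modulo a fixed layer.}

Elliptic units play no part in this section.
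Let $D:=\F_p((T))/\F_p[[T]]$, the Pontryagin dual of $\F_p[[T]]$.
We let $T$ act on duals by transposition, and we write $M[f]$ for the kernel of $f$ on $M$.

\begin{lm}\label{modp}
As an $\F_p[[T]]$-module, $E/pE$ is the direct sum of a finite module and of $D^r$, for some $r\leq d$.
\end{lm}

\begin{proof}
Let $\cI_n\supseteq\cP_n$ be the groups of fractional ideals and of principal ideals of $K_n$, and let $\cI\supseteq\cP$ be their direct limits.
Hilbert's Theorem 90 gives $H^1(\Gamma_n,\cO_{K_\infty}^\times)\simeq\cP^{\Gamma_n}/\cP_n$.
This group maps to $\cI^{\Gamma_n}/\cI_n$, with kernel inside the finite group $\cI_n/\cP_n$.
Only ramified primes contribute to $\cI^{\Gamma_n}/\cI_n$, which is a sum of copies of $\Q_p/\Z_p$, one for each prime of $K_n$ above $\fp$.
The number of these primes is bounded independently of $n$.
Moreover $H^1(\Gamma_n,E)$ is a quotient of $H^1(\Gamma_n,\cO_{K_\infty}^\times)$, as $H^2(\Gamma_n,W)=0$.
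So the dual of $H^1(\Gamma_n,E)$ is a finitely generated $\Z_p$-module of bounded rank.

Let $Y$ be the dual of $E\otimes\Q_p/\Z_p=E[1/p]/E$.
The exact sequence
\[0\to E_n\otimes\Q_p/\Z_p\to(E\otimes\Q_p/\Z_p)^{\Gamma_n}\to H^1(\Gamma_n,E)\]
shows that $Y/\omega_nY$ is finitely generated over $\Z_p$, of rank at most $dp^n+O(1)$.
By Nakayama's lemma, $Y$ is finitely generated over $\Lambda'$.
Its rank $r$ satisfies $rp^n\leq dp^n+O(1)$, whence $r\leq d$.
Being dual to a divisible group, $Y$ has no $p$-torsion.
Its localization at the prime $p\Lambda'$ is therefore free, and $Y/pY$ has rank $r$ over $\F_p[[T]]$.
Thus $Y/pY$ is the direct sum of $\F_p[[T]]^r$ and a finite module.
Its dual is $E/pE$.
\end{proof}

\begin{pr}\label{descent}
The $\Lambda'$-module $\hE_\infty$ is free of rank $d$.
If $m$ is large enough, then for all $n\geq m$ the projection induces an isomorphism
\[\hE_\infty/\nu_n\hE_\infty\;\simeq\;\hE_n/\hE_m.\]
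\end{pr}

\begin{proof}
Take $m$ so large that the image of $E_m$ in $E/pE$ contains the finite summand of Lemma \ref{modp}.
Then $\Omega:=E/(E_m+pE)$ is a quotient of $D^r$ by a finite submodule.
Its dual has finite index in $\F_p[[T]]^r$, so is free of rank $r$.
Hence $\Omega\simeq D^r$.

For $n>m$, put $F_n:=\hE_n/\hE_m$ and $j_n:=p^n-p^m$.
Then $F_n$ is $\Z_p$-free of rank $dj_n$, and it is killed by $\nu_n$, which is congruent to $T^{j_n}$ modulo $p$.
As $E/E_n$ is torsion-free, we get an injection
\[F_n/pF_n\hookrightarrow\Omega[T^{j_n}].\]
The left side has dimension $dj_n$, and the right side has dimension $rj_n\leq dj_n$.
Therefore $r=d$, and
\begin{equation}\label{count}
F_n/pF_n=\Omega[T^{j_n}]\simeq\big(\F_p[T]/T^{j_n}\big)^d.
\end{equation}
By Nakayama's lemma, $F_n$ is a quotient of $(\Lambda'/\nu_n)^d$.
Both are $\Z_p$-free of the same rank, so $F_n\simeq(\Lambda'/\nu_n)^d$.

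The norm $F_{n+1}\to F_n$ is multiplication by $\nu_{n+1}/\nu_n$.
By (\ref{count}), its reduction modulo $p$ is the map $T^{j_{n+1}-j_n}:\Omega[T^{j_{n+1}}]\to\Omega[T^{j_n}]$, which is onto.
So the norm is onto, and it induces an isomorphism between the $d$-dimensional spaces $F_{n+1}/(p,T)F_{n+1}$ and $F_n/(p,T)F_n$.
Hence every basis of $F_n$ lifts to a basis of $F_{n+1}$.
It follows that $F_\infty:=\varprojlim F_n$ is $\Lambda'$-free of rank $d$, and that $F_\infty/\nu_nF_\infty\simeq F_n$.

Finally, the norms act on $\hE_m$ as multiplication by $p$, so this subsystem has limit $0$.
Projective limits of compact groups are exact, and so $\hE_\infty\simeq F_\infty$.
\end{proof}

\section{Comparison with the ideal class group.}

We now fix $m$ large enough for Lemma \ref{dets} and Proposition \ref{descent}.
Let $\eta=(\eta_n)_n:=u(\theta)\in\cC_\infty$.

\begin{lm}\label{index}
The $\Lambda'$-module $\hE_\infty/\Lambda\eta$ is torsion, and
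\[\mu(\hE_\infty/\Lambda\eta)=\mu(A_\infty),\qquad\lambda(\hE_\infty/\Lambda\eta)=\lambda(A_\infty)+\lambda_\theta-1.\]
\end{lm}

\begin{proof}
For two full lattices $X$, $X'$ in a real vector space, let $(X:X')$ be the covolume of $X'$ divided by that of $X$.
Let $X_n$ be the augmentation ideal of $\Z[G_n]$, and put $\rho_n:=(X_n:\ell_nE_n)$.
The regulator of $K_n$ is $c_n\rho_n$.
By the analytic class number formula, the leading coefficient of $\zeta_{K_n}$ at $0$ is $-h_n\rho_nb_n$, where the rational number $b_n:=c_n/\#W_n$ takes only finitely many values.

Let $n\geq m$, and denote by a bar the image in $V:=\R[G_n]/\nu_n\R[G_n]$.
We compute three indices in $V$.
First, the augmentation maps $\Z[G_n]\cap\nu_n\R[G_n]=\nu_n\Z[G_n]$ onto $p^{n-m}\Z$, so
\begin{equation}\label{i1}
\big(\overline{\Z[G_n]}:\overline{X_n}\big)=p^{n-m}.
\end{equation}
Next, send each element of $G_m$ to the sum of its preimages in $G_n$.
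This identifies $\R[G_m]$ with $\nu_n\R[G_n]=\R[G_n]^{\Gamma_m}$.
The intersections of $X_n$ and $\ell_nE_n$ with this subspace become $X_m$ and $\ell_mE_m$.
Hence $\ell_n$ identifies $E_n/E_m$ with $\overline{\ell_nE_n}$, and
\begin{equation}\label{i2}
\big(\overline{X_n}:\overline{\ell_nE_n}\big)=\rho_n/\rho_m.
\end{equation}
Lastly, the characters $\xi$ occurring in $V$ are those which are nontrivial on $\Gamma_m$.
They are ramified at $\fp$, so their $L$-functions have no Euler factor there.
These functions all vanish at $0$, and their product $\zeta_{K_n}/\zeta_{K_m}$ vanishes to order $\dim V$.
The determinant $\prod_\xi\xi(\Theta_n)$ of $\Theta_n$ on $V$ is thus, up to sign, the leading coefficient of $\zeta_{K_n}/\zeta_{K_m}$.
Since $\ell_n(\eta_n)=\theta\Theta_n$ and $\pi_n\neq0$, the group $\overline{\Z[G_n]\ell_n(\eta_n)}$ is a full lattice, with
\begin{equation}\label{i3}
\big(\overline{\Z[G_n]}:\overline{\Z[G_n]\ell_n(\eta_n)}\big)=|\pi_n|\,\frac{h_n\rho_nb_n}{h_m\rho_mb_m}.
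\end{equation}
Dividing (\ref{i3}) by (\ref{i1}) and (\ref{i2}), we find
\[\big[E_n:E_m+\Z[G_n]\eta_n\big]=p^{m-n}\,|\pi_n|\,\frac{h_nb_n}{h_mb_m}.\]
Put $M:=\hE_\infty/\Lambda\eta$.
By Proposition \ref{descent}, the order of $M/\nu_nM$ is the $p$-part of this index.
By Lemma \ref{dets}, its valuation is $v(h_n)+(\lambda_\theta-1)n+O(1)$.
It remains to compare (\ref{growA}) with (\ref{growM}).
\end{proof}

\begin{lm}\label{Ceta}
We have $\mu(\cC_\infty/\Lambda\eta)=0$ and $\lambda(\cC_\infty/\Lambda\eta)=\lambda_\theta-1$.
\end{lm}

\begin{proof}
As $\hE_\infty$ is finitely generated, its submodules are closed, and Lemma \ref{gen} says that $u(S_0)$ generates $\cC_\infty$ over $\Lambda$.
Let $s\in S_0$.
By Lemma \ref{euler} there is $\alpha\in\Z[G_\infty]$ such that
\begin{equation}\label{rel}
\delta s=\alpha\theta,\qquad\text{and hence}\qquad\delta u(s)=\alpha\eta.
\end{equation}
So $\delta$ kills $\cC_\infty/\Lambda\eta$.
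By the Cayley--Hamilton theorem, so does $\det\delta$, which is prime to $p$ by Lemma \ref{dets}.
Thus the $\mu$-invariant is $0$.

Let $Q$ be the fraction field of $\Lambda'$.
The space $Q\otimes_{\Lambda'}\hE_\infty$ contains $\hE_\infty$ and has dimension $d$, by Proposition \ref{descent}.
By Lemma \ref{index} it is generated by $\eta$ over $Q[G]$, so it is free over $Q[G]$ with basis $\eta$.
By Lemma \ref{dets}, $\theta$ and $\delta$ are invertible in $Q[G]$.
Hence $z:=\theta^{-1}\eta$ is another basis, and (\ref{rel}) gives $u(s)=sz$.
Now Lemma \ref{euler} yields $\cC_\infty[1/p]=Jz$, so that
\[(\cC_\infty/\Lambda\eta)[1/p]\simeq J/\theta\Lambda[1/p].\]
Since $J$ has codimension $1$ in $\Lambda[1/p]$, this space has dimension $\lambda_\theta-1$ by Lemma \ref{dets}.
\end{proof}

We can now prove (\ref{inv}), together with its semi-local form, which is also stated in \cite{V1}.
Let $\cU_n$ be the product of the groups of principal units of the completions of $K_n$ above $\fp$, and put $\cU_\infty:=\varprojlim\cU_n$.
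For $n\leq\infty$, let $B_n$ be the Galois group over $K_n$ of its maximal abelian pro-$p$-extension unramified away from $\fp$.

\begin{theo}\label{invariants}
Let $p$ be any prime which splits in $k$.
The four $\Lambda'$-modules below are finitely generated and torsion, and
\begin{itemize}
\item[$\mathrm{(i)}$] $\lambda(\cE_\infty/\cC_\infty)=\lambda(A_\infty)$ and $\mu(\cE_\infty/\cC_\infty)=\mu(A_\infty)$;
\item[$\mathrm{(ii)}$] $\lambda(\cU_\infty/\cC_\infty)=\lambda(B_\infty)$ and $\mu(\cU_\infty/\cC_\infty)=\mu(B_\infty)$.
\end{itemize}
\end{theo}

\begin{proof}
Subtracting the invariants of Lemma \ref{Ceta} from those of Lemma \ref{index}, we see that the torsion module $\hE_\infty/\cC_\infty$ has the same invariants as $A_\infty$.
It contains $\cE_\infty/\cC_\infty$ with finite index, whence (i).

For (ii), and only here, we use Brumer's theorem \cite{brumer} that $\cE_n\to\cU_n$ is injective.
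Class field theory then gives exact sequences
\[0\to\cE_n\to\cU_n\to B_n\to A_n\to0\qquad(n\leq\infty).\]
For $n=0$, this shows that $B_0$ has $\Z_p$-rank $d-(d-1)=1$.
So $B_\infty/TB_\infty=\ker(B_0\to\Gamma)$ is finite, and $B_\infty$ is finitely generated and torsion.
For $n=\infty$, we divide the first two terms by $\cC_\infty$, and (ii) follows from (i) by additivity.
\end{proof}

As explained in the introduction, assertion (i) and (\ref{div}) prove Theorem \ref{main}.

\end{document}
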